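# The Dipole Fermi Sea at ν = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ bosons and $N-n$ fermions which share the $N$ orbitals of the lowest Landau level and repel through a $\delta$ potential. Pasquier proposed that this mixture is a gas of fermionic dipoles. We prove this for the true ground state when $x=n/N$ is small, with bounds that hold in the thermodynamic limit. The energy per orbital is $x^2/2+O(x^{5/2})$. The momentum distribution is a Fermi step at $k_F^2=2x$, and the spectral width at the Fermi surface is $O(x^{3/2})$, much less than the Fermi energy $x$. In a weak, smooth scalar potential the ground state energy is again that of independent dipoles.

## 1 Introduction

The compressible states of a partly filled Landau level are described by a Fermi sea of composite fermions [1], which Read interpreted as neutral dipoles [2]. Pasquier [3] gave a microscopic model of this picture. He mixed bosons with fermions at total filling one, so that each boson can bind to a fermionic hole, and made the hypothesis that these bound states form a weakly interacting Fermi gas. He supported it with small systems on the sphere, whose energies show the shells of free fermions. He then replaced the dipole operators by canonical fermions and used the Hartree–Fock approximation.

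For the pure boson system, Pasquier and Haldane [4] and Read [5] made the fermionic representation exact by adding a constraint, and Dong and Senthil [6] developed it into a field theory. The constraint is then treated approximately. Free dipoles also agree with large computations at half filling [7], and they appear exactly in a model where both the Hilbert space and the Hamiltonian are truncated [8]. The closest work is that of Ma and Yang [9]. They argued, through an effective field theory, that the mixture becomes a free Fermi gas as $x\to0$. The leading behavior found below is therefore their prediction and Pasquier's. To our knowledge it has not been proved at any positive density.

Here we prove it, bound the corrections, and treat an external potential nonperturbatively. The proof has to use the exact dipole algebra. With canonical fermions $c^\dagger_{st}$, the three-dipole state $\mathrm{Tr}\,(c^\dagger)^3|0\rangle$ is $U(N)$ invariant and has zero energy, whereas we shall find $E_3\simeq4/N$.

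We bound the remainder in the equation of motion of a dipole. Lapa [10] used such equations to bound occupation numbers of lattice fermions at weak coupling. Our model has no weak coupling, so the small factor must come from the state. We obtain it by showing that any two nearby orbitals form a singlet with high probability. This step adapts the comparison by short words used for random walks on groups [11].

## 2 The Microscopic Model

We work on a sphere of area $2\pi N$ with $N-1$ flux quanta, so that the lowest Landau level is $\mathbb C^N$. Let $dz$ be the uniform measure of total mass $N$, and $d(z,w)$ the distance, corresponding to the angle $\theta=d\sqrt{2/N}$. The normalized coherent states, with $\Pi_z=|z\rangle\langle z|$, obey

$$\int\Pi_z\,dz=1,\qquad|\langle z|w\rangle|=\cos^{N-1}(\theta/2)\le e^{-d(z,w)^2/8}.\tag{1}$$

A disc of radius $r$ has measure at most $r^2/2$. The letters $C,c,\alpha$ denote positive constants independent of $n$ and $N$.

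Let $a(u)$ and $b(u)$ annihilate a boson and a fermion in the orbital $u$. For a matrix $g$ put $\rho(g)=a^\dagger ga+b^\dagger gb$. Write $\rho(z)=\rho(\Pi_z)=\rho^b(z)+\rho^f(z)$ and $D(z)=\rho(z)-1$. The projection of the interaction $2\pi\delta$ is

$$H=\tfrac12\int\rho(\rho-1)\,dz=\int\left[\tfrac12\rho^b(\rho^b-1)+\rho^b\rho^f\right]dz.\tag{2}$$

In a scalar potential the Hamiltonian is $H_\phi=H+\int\phi D\,dz$. We always assume $|\phi|\le1/8$. With $N$ particles $\int D\,dz=0$, and $|D|\le D^2$ because $D$ has integer spectrum. Hence

$$H=\tfrac12\int D^2dz,\qquad\tfrac34H\le H_\phi\le\tfrac54H.\tag{3}$$

We call $E_n$ and $E_n^\phi$ the ground state energies with $n$ bosons and $N-n$ fermions. The vacuum $|0\rangle$ is the filled fermion level.

A dipole whose wave function is the matrix $f$ is created by $A^\dagger(f)=a^\dagger fb$. The exact algebra is

$$[\rho(g),A^\dagger(f)]=A^\dagger([g,f]),\qquad\{A(f),A^\dagger(f')\}=a^\dagger f'f^\dagger a+b^\dagger f^\dagger f'b.\tag{4}$$

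It gives the equation of motion

$$[H_\phi,A^\dagger(f)]=A^\dagger(hf)+R(f),\qquad R(f)=\int A^\dagger([\Pi_z,f])\,D(z)\,dz,\tag{5}$$

where

$$hf=\varepsilon f+\int\phi(z)[\Pi_z,f]\,dz,\qquad\varepsilon f=f-\int\Pi_zf\Pi_z\,dz.$$

We give matrices the Hilbert–Schmidt product. For $l<N$, let $Y_{lm}$ be the spherical harmonics normalized for $dz$. The matrices $f_{lm}=\lambda_l^{-1/2}\int Y_{lm}(z)\Pi_z\,dz$ form an orthonormal eigenbasis of $\varepsilon$, with [12]

$$\varepsilon_l=1-\lambda_l,\qquad\lambda_l=\prod_{j=1}^l\frac{N-j}{N+j},\qquad1-e^{-l(l+1)/N}\le\varepsilon_l\le\frac{l(l+1)}N.\tag{6}$$

In particular $l(l+1)/N\le2\varepsilon_l$ when $\varepsilon_l\le1/2$. In terms of the momentum $p^2=2l(l+1)/N$, this is the exciton dispersion $1-e^{-p^2/2}$ of [13]. Since $R(f)|0\rangle=0$, the operator $h$ is $H_\phi$ for one dipole, and (3) gives

$$\tfrac34\varepsilon\le h\le\tfrac54\varepsilon.\tag{7}$$

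Put $A_{lm}=A(f_{lm})$. In a ground state $\psi$, let $n_l$ be the average over $m$ of $\langle A^\dagger_{lm}A_{lm}\rangle$. For $\phi=0$, define the spectral measure $M_l$ by

$$\int F\,dM_l=\frac1{2l+1}\sum_m\big\langle A_{lm}F(H-E_n)A^\dagger_{lm}+A^\dagger_{lm}F(E_n-H)A_{lm}\big\rangle.$$

By Schur's lemma, $\sum_mf_{lm}f_{lm}^\dagger=\sum_mf^\dagger_{lm}f_{lm}=(2l+1)/N$. So (4) shows that $M_l$ has mass exactly one and that $0\le n_l\le1$.

**Theorem 1.** *There is $x_0>0$ with the following property. Let $\phi=0$, $1\le n\le x_0N$, $x=n/N$ and $\delta=x^{3/2}+(x/N)^{1/2}$. Then*

$$|E_{n+1}-E_n-x|\le C\delta,\qquad|E_n/N-x^2/2|\le Cx\delta.\tag{8}$$

*In every ground state, and for $\varepsilon_l\le1/2$,*

$$\int(\omega-\varepsilon_l)^2\,dM_l(\omega)\le Cx^2\varepsilon_l.\tag{9}$$

*If moreover $|\varepsilon_l-x|\ge C\delta$, then*

$$\big|n_l-\mathbf 1(\varepsilon_l<x)\big|\le\frac{Cx^2\varepsilon_l}{(\varepsilon_l-x)^2}.\tag{10}$$

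**Theorem 2.** *For each $\Lambda\ge1$ there are $x_\Lambda,C_\Lambda>0$ with the following property. Let $1\le n\le x_\Lambda N$, and let $\phi$, with $|\phi|\le1/8$, be a real combination of harmonics of degree at most $\Lambda\sqrt n$. If $h_1\le h_2\le\dots$ are the eigenvalues of $h$, then*

$$\Big|E_n^\phi-\sum_{j=1}^nh_j\Big|\le C_\Lambda Nx^{13/6}.\tag{11}$$

The condition on the degree allows $\phi$ to vary on the scale $1/k_F$.

## 3 The Residual Interaction

Put $\sigma(f)^2=\|R(f)\psi\|^2+\|R(f)^\dagger\psi\|^2$. Let $\sigma_l^2$ be the average of $\sigma(f_{lm})^2$ over $m$, and let $w_l=(2l+1)\lambda_l/N$.

**Proposition.** *Let $N$ be large, and let $\psi$ be a ground state of $H_\phi$ with $n$ bosons and $\mathcal E=\langle H\rangle/N\le1$. Then*

$$\sigma_l^2\le C\mathcal E\varepsilon_l\quad\text{for }\varepsilon_l\le1/2,\tag{12}$$

$$\sum_lw_l\varepsilon_ln_l\le C\mathcal E,\tag{13}$$

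$$x-\mathcal E\le\sum_lw_ln_l\le x.\tag{14}$$

These quantities are rotation invariant. We may therefore rotate $\phi$ and $\psi$ together and average all expectation values over rotations. In this section $\|X\psi\|^2$ denotes the averaged value of $\langle X^\dagger X\rangle$. In particular $\|D(z)\psi\|^2=2\mathcal E$ for every $z$.

### Two orbitals

Let $V\subset\mathbb C^N$ be a plane, with projector $P_V$. The group $U(V)$ acts by $e^{ig}\mapsto e^{i(\rho(g)-\mathrm{Tr}\,g)}$. Let $S_V$ project on the invariant vectors.

An invariant vector has two particles in $V$, forming an $SU(2)$ singlet. Two bosons cannot form one. The vector is thus $\xi+A^\dagger(P_V)\xi'$, where $\xi$ and $\xi'$ have two fermions and no boson in $V$. Using (4), we see that it is annihilated by:

- $a(u)a(v)$ and $\rho(|u\rangle\langle u|)-1$, for unit vectors $u,v\in V$;
- $A(f)$, for traceless $f$ supported in $V$.

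Put $q(V)=\|(1-S_V)\psi\|$. For a unit vector $u$, let $q(u)^2$ be the probability that $\rho(|u\rangle\langle u|)\ne1$. Then $q(u)\le q(V)$ for $u\in V$, and $q(z)^2\le2\mathcal E$ for a coherent state.

Conversely, if $u,v\in V$ and $\eta\le|\langle u|v\rangle|\le1-\eta$, then

$$q(V)\le C_\eta\,(q(u)+q(v)).\tag{15}$$

Indeed, $e^{it|u\rangle\langle u|}$ and $e^{it|v\rangle\langle v|}$ rotate the Bloch sphere of $V$ about two axes. Their acute angle $\theta_0$ is bounded below in terms of $\eta$. Alternating these rotations carries $u$ to any point in a bounded number of steps, since the accessible cap grows by $\theta_0$ at each step after the first two. By conjugation, every $e^{it|u'\rangle\langle u'|}$ with $u'\in V$ is a word of bounded length. By the spectral theorem, so is every element of $U(V)$. Each letter moves $\psi$ by at most $2q(u)$ or $2q(v)$. As $S_V$ is the Haar average over $U(V)$, (15) follows.

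Let $V_{zw}$ be spanned by $|z\rangle$ and $|w\rangle$. We claim that

$$q(V_{zw})\le Cd^\alpha\sqrt{\mathcal E},\qquad d=d(z,w)\ge1.\tag{16}$$

For $d\le10$ this follows from (1) and (15). For $d>10$, let $y$ be the midpoint. The overlaps among $z,y,w$ are then less than $0.05$. Let $u_1,u_2,u_3$ be the normalizations of $|z\rangle-|y\rangle$, $|y\rangle-|w\rangle$ and $|z\rangle-|w\rangle$. The vector $u_3$ lies in the plane of $u_1,u_2$, and both $|\langle u_1|u_2\rangle|$ and $|\langle u_3|z\rangle|$ lie in $[1/3,5/6]$. Two applications of (15) give

$$q(V_{zw})\le C\,(q(V_{zy})+q(V_{yw})).$$

Iterating $O(\log d)$ times proves (16).

We must also control large boson numbers. Let $T$ count the bosons in $V=V_{zw}$, with $d\ge1$. It commutes with $S_V$, $\rho^b(z)$ and $\rho^b(w)$. Since $\Pi_z+\Pi_w\ge P_V/9$, we have $\rho^b(z)+\rho^b(w)\ge T/9$.

For $k=2,3$, the convex function $(j-k+1)_+^k$ is at most $j(j-1)\cdots(j-k+1)$ at integers $j\ge0$. Apply Jensen's inequality in each sector with $T\ge100$, and bound the other sectors by $C(1-S_V)$. This gives

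$$\big\langle(1+T)^k(1-S_V)\big\rangle\le C\,(q(V)^2+\tau_k),\qquad\tau_k=\|a(z)^k\psi\|^2.\tag{17}$$

By (2), $\tau_2\le2\mathcal E$. It follows that, for all $z,w$,

$$\|a(w)a(z)\psi\|+\big\|A\big(|z\rangle\langle w|-\langle w|z\rangle\Pi_z\big)\psi\big\|+\|A(\Pi_z-\Pi_w)\psi\|\le C(1+d)^\alpha\sqrt{\mathcal E}.\tag{18}$$

For $d\ge1$, each of the three operators annihilates the range of $S_V$ and is bounded relative to $1+T$, so (16) and (17) apply.

For $d<1$, average over rotations about $w$. This writes $|w\rangle$ as an average, with bounded coefficients, of coherent states at distance $2$ from $w$. It settles the first two terms, which are linear or antilinear in $|w\rangle$. For the third, pass through a point at distance $2$ from $z$.

### Three bosons

We now use the ground state property to show that $\tau_3\le C\mathcal E$. We may assume $n\ge3$.

Let $F_r$ be the lowest energy of $H_\phi$ with $r\le n$ bosons and $N-n$ fermions. We have

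$$[a(w),H_\phi]=\int\langle w|z\rangle\,(\rho(z)+\phi(z))\,a(z)\,dz.\tag{19}$$

In the sector with $r$ bosons, a sum over an orthonormal basis of orbitals therefore gives

$$\sum_sa_sH_\phi a_s^\dagger=(N+r)H_\phi+\int(1+\rho^b)(\rho+\phi)\,dz\le(N+r+2)H_\phi+CN.$$

Since $\sum_sa_sa_s^\dagger=N+r$, this shows that $F_{r+1}\le F_r+C$ as long as $F_r=O(N)$. Now $F_n\le5N/4$. Either $F_{n-2}\ge F_n$, or we can apply this bound twice. In both cases $F_n-F_{n-2}\le C$.

Fix a point $o$ and put $\zeta(w)=e^{-d(o,w)/\ell}$, with $\ell\ge1$. We start from

$$\iint\zeta(y)\zeta(w)\,\big\langle a^\dagger(y)a^\dagger(w)(H_\phi-F_{n-2})a(w)a(y)\big\rangle\,dy\,dw\ge0$$

and commute $H_\phi$ to the right, using

$$[a(w)a(y),H_\phi]=[a(w),H_\phi]a(y)+[a(y),H_\phi]a(w)+\int\langle y|z\rangle\langle w|z\rangle a(z)^2dz.$$

Three contributions involve only two-boson amplitudes: the term with $F_n-F_{n-2}$, the last integral, and the terms of (19) containing the bounded operator $\rho^f+\phi$. By (18) they are at most $C_\ell\mathcal E$. With $\psi_y=a(y)\psi$, we are left with

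$$\mathrm{Re}\iiint\zeta(y)\zeta(w)\langle w|z\rangle\,\big\langle a(z)a(w)\psi_y,\,a(z)^2\psi_y\big\rangle\,dy\,dw\,dz\le C_\ell\mathcal E.$$

If we replace $\zeta(w)$ by $\zeta(z)$, the left side becomes

$$I=\iint\zeta(y)\zeta(z)\,\|a(z)^2\psi_y\|^2\,dy\,dz.$$

To estimate the difference, use $|\zeta(w)-\zeta(z)|\le\ell^{-1}d\,e^d\zeta(z)$ and $\zeta(z)\le e^d\zeta(w)$, with $d=d(z,w)$. Use also

$$\|a(z)a(w)\xi\|^2\le\tfrac12\|a(z)^2\xi\|^2+\tfrac12\|a(w)^2\xi\|^2+\|a(z)\xi\|^2+\|a(w)\xi\|^2.$$

This follows by Cauchy–Schwarz from $a^\dagger(z)a^\dagger(w)a(w)a(z)=\rho^b(z)\rho^b(w)-\langle z|w\rangle a^\dagger(z)a(w)$.

The difference is thus at most $(C/\ell)I+C_\ell\mathcal E$, with $C$ independent of $\ell$. Fixing $\ell$ large gives $I\le C\mathcal E$.

Finally, $a(z)=\int\langle z|y\rangle a(y)\,dy$. For $d(o,z)\le1$, Cauchy–Schwarz gives $\tau_3\le C\int\zeta(y)\|a(z)^2\psi_y\|^2dy$. Integration over these $z$ yields $\tau_3\le C\mathcal E$.

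The operator $a(w)D(z)$ annihilates the range of $S_{V_{zw}}$ and is bounded relative to $(1+T)^{3/2}$. The proof of (18), now with $k=3$, gives for all $z,w$

$$\|a(w)D(z)\psi\|\le C(1+d)^\alpha\sqrt{\mathcal E}.\tag{20}$$

### The anticommutator

Say that a *matrix* $g$ has size $s$ at $z$ if

$$|\langle w|g|w'\rangle|\le s\,e^{-c\,d(z,w)^2-c\,d(z,w')^2}.$$

We allow $c$ to decrease finitely many times. By (1), a product of matrices of sizes $s$ at $z$ and $s'$ at $z'$ has size $Css'e^{-c\,d(z,z')^2}$ at either point.

Say that a *vector* $\xi$ has size $s$ at $z$ if

$$\|\xi\|\le s\sqrt{\mathcal E},\qquad\|a(w)\xi\|\le s\sqrt{\mathcal E}\,(1+d(z,w))^\alpha\quad\text{for all }w.$$

By (20), $D(z)\psi$ has size $C$ at $z$. If $g$ is traceless and has size $s$ at $z$, then $A(g)\psi$ has size $Cs$ at $z$. To see this, write

$$g=\iint\langle w|g|w'\rangle\Big[\big(|w\rangle\langle w'|-\langle w'|w\rangle\Pi_w\big)+\langle w'|w\rangle(\Pi_w-\Pi_z)\Big]dw\,dw'.$$

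The last two terms of (18) bound $\|A(g)\psi\|$. Its first term and $\|b^\dagger(w')\|=1$ bound $\|a(y)A(g)\psi\|$.

Take $f=f_{lm}$ with $\lambda_l\ge1/2$, and put $f_z=[\Pi_z,f]$. Subtracting a constant from $Y_{lm}$ does not change $f_z$. So (1) shows that $f_z$ has size

$$s(z)=C\int|Y_{lm}(y)-Y_{lm}(z)|\,e^{-d(z,y)^2/16}\,dy$$

at $z$. Cauchy–Schwarz, the addition theorem and the Legendre bound $1-P_l(\cos\theta)\le l(l+1)\theta^2/4$ give

$$\int s(z)^2dz\le C\,l(l+1)/N\le C\varepsilon_l.$$

Write $D_z=D(z)$, $B_z=A(f_z)$ and $K_{z'z}=A([\Pi_{z'},f_z])$. By (4), $D_{z'}B_z=B_zD_{z'}-K_{z'z}$. The operator $\{R^\dagger,R\}$ is the integral over $z,z'$ of

$$\begin{aligned}\{D_zB_z,B^\dagger_{z'}D_{z'}\}={}&D_z\{B_z,B^\dagger_{z'}\}D_{z'}+B^\dagger_{z'}[D_{z'},D_z]B_z\\&-D_zB^\dagger_{z'}K_{z'z}-K^\dagger_{zz'}B_zD_{z'}+K^\dagger_{zz'}K_{z'z}.\end{aligned}$$

In each expectation value, the outer factors acting on $\psi$ produce two vectors of the kind just estimated, since commutators are traceless. The middle factor, when present, is of the form $a^\dagger ga+b^\dagger g'b$, $A(g)$ or $A^\dagger(g)$. We expand its matrices in coherent states and let each boson operator act as an annihilator on one of the two vectors.

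Every term also contains a product of a matrix located at $z$ with one located at $z'$. Its Gaussian decay absorbs the powers of $d(z,z')$. Each of the five expectation values is therefore at most $C\mathcal E\,s(z)s(z')e^{-c\,d(z,z')^2}$. Integration gives $\sigma(f)^2\le C\mathcal E\int s^2$, which proves (12).

For the remaining two statements, use $\Pi_z=\sum\lambda_l^{1/2}\,\overline{Y_{lm}(z)}f_{lm}$. This gives

$$2N\sum_lw_l\varepsilon_ln_l=\iint|\langle z|w\rangle|^2\,\|A(\Pi_z-\Pi_w)\psi\|^2dz\,dw,$$

$$N\sum_lw_ln_l=\int\|A(\Pi_z)\psi\|^2dz=n-\int\langle\rho^b\rho^f\rangle\,dz.$$

Then (18) gives (13), and (2) gives (14). ∎

## 4 The Fermi Sea

We prove Theorem 1. Put $\mu_n=E_{n+1}-E_n$. By (5) and its adjoint,

$$\int(\omega-\varepsilon_l)^2dM_l=\sigma_l^2.$$

The particle part of $M_l$ has mass $1-n_l$ and lies in $\omega\ge\mu_n$. The hole part has mass $n_l$ and lies in $\omega\le\mu_{n-1}$. Hence

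$$1-n_l\le\frac{\sigma_l^2}{(\mu_n-\varepsilon_l)^2}\quad(\varepsilon_l<\mu_n),\qquad n_l\le\frac{\sigma_l^2}{(\varepsilon_l-\mu_{n-1})^2}\quad(\varepsilon_l>\mu_{n-1}).\tag{21}$$

We count levels with $W(t)=\sum_{\varepsilon_l\le t}w_l$. The relation $(N-l)\lambda_{l-1}=(N+l)\lambda_l$ gives

$$W(\varepsilon_L)=\varepsilon_L+\frac{(L+1)\lambda_L}N=\varepsilon_{L+1}-\frac{(L+1)\lambda_{L+1}}N.$$

As $\varepsilon_{L+1}-\varepsilon_L\le2(L+1)/N$, we obtain

$$|W(t)-t|\le C\big(\sqrt{t/N}+1/N\big),\qquad0\le t\le1/2.\tag{22}$$

We first show by induction that $E_n\le5n^2/N$, starting from $E_0=E_1=0$. Assume this for $n$, and let $L$ be the first index with $\varepsilon_L\ge2x$. By (6), $L\le3n$ and $\varepsilon_L\le8x$. Since $W(\varepsilon_L)\ge2x$, (14) provides an $l\le L$ with $n_l\le1/2$. Then (12) and (21) give

$$\mu_n\le8x+Cx^{3/2}\le9x$$

if $x_0$ is small. This closes the induction. It also proves (9), through (12).

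We now locate the chemical potential. Let $0\le\mu\le9x$. Among the levels with $\varepsilon_l\le1/2$, those with $2^j\delta\le|\varepsilon_l-\mu|<2^{j+1}\delta$ have total weight at most $C2^j\delta$, by (22). There are $O(\log(1/x))$ such groups. Therefore

$$\sum_{\varepsilon_l\le1/2,\ |\varepsilon_l-\mu|\ge\delta}\frac{w_l\sigma_l^2}{(\varepsilon_l-\mu)^2}\le Cx^2\sum_j\frac{x+2^j\delta}{2^j\delta}\le C\Big(\frac{x^3}\delta+x^2\log\frac1x\Big)\le C\delta.\tag{23}$$

If $\mu_n>\delta$, take $\mu=\mu_n$. Equations (14), (21) and (23) give $x\ge W(\mu_n-\delta)-C\delta$. In all cases, then, $\mu_n\le x+C\delta$.

Next take $\mu=\max(\mu_{n-1},0)$. The levels above $1/2$ contribute at most $Cx^2$ to (14), by (13). Thus $x\le W(\mu+\delta)+C\delta$, which gives $\mu\ge x-C\delta$. If the right side is positive, then $\mu_{n-1}\ge x-C\delta$. Otherwise $n$ is bounded, and the same inequality, with a larger $C$, follows from $\mu_{n-1}\ge-5n^2/N$.

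Applying this to $n+1$ proves the first part of (8), and summation over $n$ proves the second. Inserting (8) and (12) in (21) proves (10). ∎

By (9), the propagator $\int e^{-i\omega t}dM_l$ differs from $e^{-i\varepsilon_lt}$ by at most $Cx^{3/2}|t|$ near the Fermi surface. A dipole therefore lives much longer than $1/E_F=1/x$. To this resolution its dispersion is $p^2/2$, so the effective mass is the mass of an isolated dipole.

## 5 The Response Function

We prove Theorem 2. Constants may now depend on $\Lambda$. Put

$$\eta=x^{7/6},\qquad t=x^{5/6},\qquad\kappa=x^{4/5},\qquad L_0=\lceil\Lambda\sqrt n\rceil.$$

We first show that the low eigenvectors of $h$ have small momenta, by an argument of Combes–Thomas type [14]. Let $P_k$ project on the matrices with $l\le kL_0$, let $Q_k=1-P_k$, and let $F$ be the spectral projector of $h$ on $[0,t]$. The operator $h$ changes $l$ by at most $L_0$, so

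$$Q_khQ_kF=Q_kFh-Q_k(h-\varepsilon)P_kQ_{k-1}F.$$

Put $y_k=\|\varepsilon^{1/2}Q_kF\|$. Apply this identity to a unit vector $f$, take the product with $Q_kFf$, and use (7). When $\varepsilon_{kL_0}\ge4t$, we find $\frac34y_k\le\frac14y_k+\frac14y_{k-1}$. So $y_k\le y_{k-1}/2$ for all $k\ge Cx^{-1/12}$.

Now fix the largest $k$ with $\varepsilon_{(k+1)L_0}\le\kappa$, and write $P=P_k$. As $k\ge cx^{-1/10}$, for small $x$ we have

$$\|(1-P)F\|\le x^{10}.$$

The rank of $P_{k+1}$ is at most $CN\kappa$, and $\varepsilon\ge c\kappa$ on the range of $1-P$.

Let $f_j$ be orthonormal eigenvectors of $h$, and put $u_j=Pf_j$. For $h_j\le t$ put $v_j=(h-h_j)u_j$. These vectors lie in the range of $P_{k+1}$. Also $v_j=-[h,(1-P)F]f_j$, and this commutator has norm at most $2x^{10}$.

Let $\psi$ be a ground state of $H_\phi$ with $r$ bosons and $N-r$ fermions, where $1\le r\le n$. By (3) and Section 4, $\mathcal E\le9x^2$. Write $\gamma(f)=\|A(f)\psi\|^2$ and $\bar\gamma(f)=\|A^\dagger(f)\psi\|^2$.

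Consider any family $g_j$ in the range of $P_{k+1}$ with $\sum|g_j\rangle\langle g_j|\le1$. Comparison with the full basis $f_{lm}$ of that range shows that $\sum g_jg_j^\dagger\le C\kappa$ and $\sum g_j^\dagger g_j\le C\kappa$. There are $r$ bosons and $r$ holes, so (4) gives

$$\Big|\sum_j(\gamma+\bar\gamma)(g_j)-\sum_j\|g_j\|^2\Big|\le C\kappa n\le CN\eta.\tag{24}$$

This applies to any subfamily of the $u_j$. After rescaling, it also gives $\sum_j(\gamma+\bar\gamma)(v_j)\le CNx^{20}$.

Since $\sum|u_j\rangle\langle u_j|=P$, (13) and (14) give $\sum_j\gamma(u_j)=r+O(Nx^2/\kappa)$. By (7) and (13), the terms with $h_j>t$ contribute at most $t^{-1}\mathrm{Tr}(PhP\gamma)\le CNx^2/t$. Thus

$$\sum_{h_j\le t}\gamma(u_j)=r+O(N\eta).\tag{25}$$

Now put $\mu_r=E^\phi_{r+1}-E^\phi_r$. Equation (5) reads

$$(H_\phi-E_r^\phi-h_j)A^\dagger(u_j)\psi=R(u_j)\psi+A^\dagger(v_j)\psi,$$

and its adjoint gives the corresponding equation for $A(u_j)\psi$. By (12), $\sum_j\sigma(u_j)^2\le CN\kappa^2x^2$. As in (21), we obtain

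$$\sum_{h_j\le\min(t,\,\mu_r-\eta)}\bar\gamma(u_j)+\sum_{\mu_{r-1}+\eta\le h_j\le t}\gamma(u_j)\le\frac{CN\kappa^2x^2}{\eta^2}\le CN\eta.\tag{26}$$

For $h_j\le t$ we have $1-x^{20}\le\|u_j\|^2\le1$. Hence (24)–(26) provide an integer $0\le s\le CN\eta$, independent of $r$, such that:

- at most $r+s$ eigenvalues are $\le\min(t,\mu_r-\eta)$;
- at least $r-s$ eigenvalues are $<\mu_{r-1}+\eta$.

For small $x$ we have $s\le n$. By (6) and (7), $0\le h_j\le Cx<t$ for $j\le2n+1$. Consequently

$$\mu_r<h_{r+s+1}+\eta,\qquad\mu_{r-1}>h_{r-s}-\eta\quad(r>s).$$

Sum the first inequality starting from $E_1^\phi=0$, and the second starting from $E_s^\phi\ge0$. Both sums differ from $\sum_{j\le n}h_j$ by at most $Csx+n\eta\le CNx^{13/6}$. This proves (11). ∎

For $\phi=0$ and fixed $n$, Theorem 2 shows that $NE_n$ tends to the sum of the $n$ smallest numbers $l(l+1)$, each taken $2l+1$ times. In this limit the slope breaks exactly at the perfect squares, as seen in the second figure of [3].

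For a slowly varying potential on the plane, $h-\varepsilon$ is the coupling $\vec d\cdot\vec\nabla\phi$ of a dipole of length $|\vec p|$ perpendicular to $\vec p$. Second order perturbation theory for $h$ then gives $\chi(q)\simeq-q^2k_F^2/4\pi$ for $q\ll k_F$. This is the static response of [3] with $F_1=0$ and the bare mass. This last evaluation is formal: what we have proved is (11), for potentials of finite amplitude.

The method does not reach the pure boson point $x=1$. It does not establish the $q^3$ law of the form factor, which [7] finds at half filling, nor the conductivity. It also leaves room for a pairing gap of order $x^{3/2}$ or smaller.

## References

1. B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993).
2. N. Read, Semicond. Sci. Technol. **9**, 1859 (1994).
3. V. Pasquier, *Dipoles at ν = 1*, arXiv:cond-mat/9907484.
4. V. Pasquier and F. D. M. Haldane, Nucl. Phys. B **516**, 719 (1998).
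5. N. Read, Phys. Rev. B **58**, 16262 (1998).
6. Z. Dong and T. Senthil, Phys. Rev. B **102**, 205126 (2020).
7. A. Anakru et al., Phys. Rev. Lett. **135**, 246503 (2025); A. A. Makki, M. Gattu and J. K. Jain, arXiv:2608.19604.
8. A. Karlhede, arXiv:2610.15471.
9. K. K. W. Ma and K. Yang, *Quantitative theory of composite fermions in Bose-Fermi mixtures at ν = 1*, arXiv:2111.03568.
10. M. F. Lapa, *Momentum occupation number bounds for interacting fermions*, arXiv:2106.13818.
11. P. Diaconis and L. Saloff-Coste, Ann. Probab. **21**, 2131 (1993).
12. F. A. Berezin, Commun. Math. Phys. **40**, 153 (1975).
13. C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).
14. J.-M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
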